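\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On a $\C$-fibration with two double fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandman and Makar-Limanov computed the $GML$ invariant of a rigid affine
surface that is fibered over the projective line with two double fibers.
We derive their theorem from a parity argument in the field of rational
functions of two variables. The proof uses no completion of the surface and
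no graded ring.
\end{abstract}

\maketitle

\section{Introduction}

An affine surface can be ruled by affine lines and still have no
$\C^+$-action, because the base of the ruling can be a complete curve. The
$ML$ invariant, which is the ring of regular functions fixed by all
$\C^+$-actions, does not detect such rulings. For this reason Bandman and
Makar-Limanov \cite{BML} introduced a field $GML(S)$, whose elements are the
rational functions constant along all rulings of a surface $S$.

Consider $\C$-fibrations over $\BP^1$ with irreducible fibers. A fibration with
at least three multiple fibers is the only one on the surface
(\cite[Theorem 4.1]{GM}, see also \cite[Section 2]{BML}). With one multiple
fiber there may be infinitely many others \cite{Du2}. The absence of
$\C^+$-actions does not imply uniqueness either \cite{Du1}. The main theorem of
\cite{BML} treats a borderline example, a surface $S\subset\C^7$ with a
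$\C$-fibration $b:S\to\BP^1$ having two double fibers. It states that
$GML(S)=\C(b)$.

The proof in \cite{BML}, the only one we know of, starts from a completion of
$S$ with thirteen boundary components. A hypothetical second fibration is
resolved at infinity and its multiple fibers are located. Intersection numbers
then give its leading form for an irrational weight, and the contradiction
comes from the associated graded ring. That argument also draws on the Picard
and fundamental groups of $S$ and on the $ML$ invariants of its open subsets.

Our aim is to give a short proof which needs none of this. Every ruling
provides a function $\gamma$ that is constant along it and equals $b$ up to a
square. We show that the order of $\gamma$ along the double fiber over $b=0$ is
congruent to $2$ modulo $4$. In particular it is not zero, and the theorem
follows quickly. The only results used without proof are the extension theorem
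for valuations and the Weierstrass--Puiseux factorization of a polynomial in
two variables.

Section \ref{properties} contains the definitions and two standard facts, with
proofs. In Section \ref{ex} we describe the surface and prove the theorem. The
coordinates on $S$ and its involution are taken from \cite{BML}.

Below, all derivations and valuations are trivial on $\C^*$. For an irreducible
element $p$ of a polynomial ring, $\ord_p$ is the corresponding valuation of the
field of fractions.

\section{Properties of generalized locally nilpotent derivations}\label{properties}

Let $R=\CO(S)$ be the ring of regular functions on an irreducible affine
complex surface $S$, and let $F$ be its field of fractions. We use the
definitions from the introduction of \cite{BML}.

\begin{Definition}
A derivation $\de$ of $F$ is a \emph{generalized locally nilpotent derivation}
($glnd$) of $R$ if, for some $\vp\in F$ with $\de\vp=0$, it restricts to a
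locally nilpotent derivation of $R[\vp]$.
\end{Definition}

\begin{Definition}
$GML(S)$ is the intersection of the kernels $F^\de$ of all $glnd$'s of $R$.
\end{Definition}

In the rest of this section $\de$ is a non-zero $glnd$ and $K=F^\de$.

\begin{property}\label{slice}
There is an element $T\in F$, transcendental over $K$, such that the ring
generated by $K$ and $R$ is $K[T]$. In particular $F=K(T)$, and $K$ has
transcendence degree one over $\C$.
\end{property}

\begin{proof}
Take $r\in R[\vp]$ with $\de r\ne0$ and $\de^2r=0$, and put $T=r/\de r$. Then
$\de T=1$, so $T$ is transcendental over $K$ and $\de$ maps $K[T]$ onto itself.
Hence $\de g\in K[T]$ implies $g\in K[T]$, and local nilpotency gives
$R\subset K[T]$. Conversely, $T$ lies in the ring generated by $K$ and $R$,
since $\vp,\de r\in K$.
\end{proof}

The next Lemma is a version of the well-known fact that the components of
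fibers of a $\C$-fibration on a smooth affine surface are affine lines
\cite[Chapter 3]{Mi}. The change of variable in the proof is the usual one for
the ruled residue theorem over an algebraically closed field (compare
\cite{Oh}).

\begin{Lemma}\label{line}
Let $\mu$ be a discrete valuation of $F$ which is non-negative on $R$ and
non-trivial on $K$. Then the image of $R$ in the residue field of $\mu$ is
isomorphic to a subalgebra of a polynomial ring in one variable over $\C$.
\end{Lemma}

\begin{proof}
Extend $\mu$ to a $\BQ$-valued valuation of $\ov K(T)$, where $\ov K$ is an
algebraic closure of $K$. Let $V$ be its valuation ring in $\ov K$. Since $\mu$
is non-trivial on $K$, which has transcendence degree one, $V$ has value group
$\BQ$ and residue field $\C$.

Take non-zero generators $r_1,\dots,r_n$ of $R$ and split them into linear
factors in $\ov K[T]$. Among all their roots choose a root $\alpha$ for which
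$\mu(T-\alpha)$ is largest. Pick $c\in\ov K$ with $\mu(c)=\mu(T-\alpha)$ and put
$\tau=(T-\alpha)/c$, so that $\mu(\tau)=0$. For any of the roots $\alpha'$ pick
$d\in\ov K$ with $\mu(d)=\mu(T-\alpha')\le\mu(c)$. In the equality
$$\frac{T-\alpha'}{d}=\frac{c}{d}\,\tau+\frac{\alpha-\alpha'}{d}$$
the left side has value $0$ and $c/d\in V$. Thus $(\alpha-\alpha')/d\in V$, and
the left side belongs to $V[\tau]$.

Multiplying these factors we get $r_i=d_ig_i$ with $d_i\in\ov K$,
$g_i\in V[\tau]$ and $\mu(g_i)=0$. Then $\mu(d_i)=\mu(r_i)\ge0$, so
$R\subset V[\tau]$. Therefore the residues of the elements of $R$ are
polynomials over $\C$ in the residue of $\tau$. This residue is either
transcendental over $\C$ or constant, and in both cases the Lemma follows.
\end{proof}

\section{The example}\label{ex}

From now on $S\subset\C^7$ is the surface of \cite[Section 3]{BML}, given by
\begin{equation}\label{system}
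\begin{gathered}
uv=z(z-1),\qquad u^2v^2=wt,\qquad xy=(w-1)(t-1),\\
\begin{aligned}
v^2z&=uw, & u^2(z-1)&=tv,\\
z^2(w-1)&=xu^2, & (z-1)^2(t-1)&=yv^2,\\
yz^2&=u^2(t-1), & x(z-1)^2&=v^2(w-1),\\
v^4x&=w^2(w-1), & u^4y&=t^2(t-1),\\
v^3&=(z-1)w, & u^3&=tz,
\end{aligned}
\end{gathered}
\end{equation}
and $b=z/u$. We shall work only with the following description of $S$.

\begin{property}\label{A}
\begin{enumerate}
\item\label{a1} $F=\C(b,u)$, and $R$ is the subalgebra of $\C[b,b^{-1},u]$
generated by $u$ and
\begin{equation}\label{param}
\begin{aligned}
z&=ub, & t&=u^2/b, & y&=(t-1)/b^2,\\
v&=b(ub-1), & w&=bv^2, & x&=b^2(w-1).
\end{aligned}
\end{equation}
\item\label{a2} The substitution $b\mapsto1/b$, $u\mapsto-v$ is an involution
$a$ of $F$ preserving $R$. It sends $(u,v,z,t,w,x,y)$ to $(-v,-u,1-z,w,t,y,x)$.
\item\label{a3} The derivation $b^3\de/\de u$ is a $glnd$ with kernel $\C(b)$.
\item\label{a4} Put $\lambda=y/t^3$. Then $b=u^2-\lambda u^6$, and so
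$F=\C(\lambda,u)$.
\end{enumerate}
\end{property}

\begin{proof}
Items (\ref{a2}) and (\ref{a4}) are direct substitutions in \eqref{param}. These
formulas also give $R[b]=\C[b,u,y]$. The derivation in (\ref{a3}) sends $b,u,y$
to $0,b^3,2u$, so it is locally nilpotent on this ring.

For (\ref{a1}), note that \eqref{param} defines a map
$\C^*_b\times\C_u\to S$. Solve \eqref{system} separately for $u\neq0$, for
$u=z=0$, and for $u=0$, $z=1$. One finds that the complement of the image
consists of the two lines
$$B_0=\{u=v=z=w=x=0,\ t=1\},\qquad B_\infty=a(B_0).$$
Setting $b=u^2-\lambda u^6$ with $\lambda\in\C$ and letting $u\to0$, we reach the
point $y=\lambda$ of $B_0$. So $B_0$, and by symmetry $B_\infty$, lies in the
closure of the image. The image is therefore dense, which proves (\ref{a1}).
\end{proof}

\begin{Theorem}[{\cite[Theorem 1]{BML}}]\label{main}
$GML(S)=\C(b)$.
\end{Theorem}

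\begin{proof}[Proof of Theorem \ref{main}]
By Property \ref{A}(\ref{a3}) it suffices to show that the kernel $K$ of any
non-zero $glnd$ $\de$ contains $b$. Let $T$ be as in Property \ref{slice}. We
are going to show that $b$, as a rational function of $T$, has no zeros. The
involution will then exclude the poles.

Let $\nu$ be the $u$-adic valuation of $F=\C(\lambda)(u)$. Thus $\nu(u)=1$ and
$\nu(b)=2$, and for a polynomial $f(b,u)$ the number $\nu(f)$ is the order in
$u$ of $f(u^2-\lambda u^6,u)$. Geometrically, $\nu$ is the order along $B_0$.

\begin{Lemma}\label{even}
Let $f\in\C[b,u]$ be irreducible and not divisible by $b$. If $\ord_f$ is
non-trivial on $K$, then $\nu(f)$ is even.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{even}]
If $f(0,0)\ne0$ then $\nu(f)=0$, so assume that $f(0,0)=0$. Since
$R\subset\C[b,b^{-1},u]$, Lemma \ref{line} applies to $\ord_f$. It allows us to
regard the restrictions of the elements of $R$ to the curve $\{f=0\}$ as
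polynomials in one variable.

The curve is not the line $\{u=0\}$. Indeed, on that line $v=-b$ is not constant
and $yv^2=-1$, which is impossible for polynomials. Hence $u$ restricts to a
non-constant polynomial, and consequently the restriction of $y$ is integral
over $\C[u]$.

Since $f(b,0)\not\equiv0$, the Weierstrass preparation theorem and Puiseux's
theorem give
$$f=e(b,u)\prod_{i=1}^m(b-\beta_i),$$
where $e\in\C[[b,u]]$, $e(0,0)\ne0$, and the $\beta_i\in\C[[u^{1/N}]]$ have no
constant term. They are non-zero because $b\nmid f$. The substitution
$b=\beta_i$ turns $y$ into a series $y_i$ which is integral over $\C[u]$, and so
contains no negative powers of $u$. By \eqref{param} we have
$\beta_i+\beta_i^3y_i=u^2$. Therefore $\beta_i$ has order $2$, and
$$\beta_i=u^2-y_i(0)u^6+\text{higher terms}.$$
Now put $b=u^2-\lambda u^6$. The factor $e$ has order $0$ in $u$, while
$b-\beta_i$ begins with $(y_i(0)-\lambda)u^6$. Thus $\nu(f)=6m$.
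\end{proof}

\begin{Lemma}\label{square}
There are $\gamma\in K^*$ and $h\in F^*$ with $b=\gamma h^2$, and
$\nu(\gamma)\equiv2\pmod4$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{square}]
Let $P\in K[T]$ be irreducible, and recall that $R\subset K[T]$. If
$\ord_Pb>0$, then $t=1+b^2y$ is a unit at $P$, so $b=u^2/t$ has even order at
$P$. If $\ord_Pb<0$, then $w=1+b^{-2}x$ is a unit at $P$, so $b=w/v^2$ again has
even order. Hence $b=\gamma h^2$ with $\gamma\in K^*$.

Write $h$ as a product of a constant, a power of $b$, and non-zero powers of
pairwise non-proportional irreducible polynomials $f_j\in\C[b,u]$ not divisible
by $b$. Then $\ord_{f_j}\gamma=-2\ord_{f_j}h\ne0$, so $\nu(f_j)$ is even by
Lemma \ref{even}. Since $\nu(b)=2$, the number $\nu(h)$ is even too, and
$\nu(\gamma)=2-2\nu(h)\equiv2\pmod4$.
\end{proof}

\begin{Lemma}\label{nozero}
$1/b\in K[T]$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{nozero}]
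Assume that $\ord_Pb>0$ for an irreducible $P\in K[T]$, and denote residues at
$P$ by a bar. From \eqref{param} we get
$$\bar t=1,\qquad \bar u=\bar v=\bar z=\bar w=\bar x=0,\qquad
\bar\lambda=\bar y.$$
Since $K$ and $R$ generate $K[T]$, the residue field at $P$ is $K[\bar y]$.

\smallskip
{\bf Case 1.} $\bar y\notin\C$. Then $\bar\lambda$ is transcendental over $\C$,
so $\ord_P$ is trivial on $\C(\lambda)$. It is positive on $u$, and hence it is
a positive multiple of $\nu$. But $\ord_P\gamma=0$, whereas $\nu(\gamma)\neq0$
by Lemma \ref{square}.

\smallskip
{\bf Case 2.} $\bar y\in\C$. Then the residue field at $P$ is $K$. The element
$(u/h)^2=\gamma t$ is a unit at $P$ with residue $\gamma$, so $\gamma$ is a
square in $K$. But then $b=\gamma h^2$ is a square in $\C(b,u)$, which is false.
\end{proof}

We can now finish the proof. The derivation $a\de a$ is also a non-zero $glnd$.
Its kernel is $a(K)$, which together with $R$ generates the ring $a(K[T])$.
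Lemma \ref{nozero} applied to it gives $1/b\in a(K[T])$, that is, $b\in K[T]$.
Thus $b$ is invertible in $K[T]$, and so $b\in K$.
\end{proof}

\begin{Remark}
The pencil defined by a $glnd$ may have base points on the surface. An example
is $R=\C[X,Y]$, $\vp=X/Y$, with the derivation $\de/\de Y$ of
$R[\vp]=\C[\vp,Y]$. The proof covers such pencils as well as $\C$-fibrations.
Case 1 of Lemma \ref{nozero} shows that $B_0$ lies in a member of the pencil,
and Case 2 shows that $B_0$ contains no base point.
\end{Remark}

\begin{Remark}
We did not use the equality $ML(S)=\CO(S)$, and it follows from Theorem
\ref{main}. Indeed, $R\cap\C(b)\subset\C[b,b^{-1}]$. Negative powers of $b$
cannot occur in an element of this intersection, because $\nu\ge0$ on $R$, and
positive powers are excluded by the involution. So $R\cap\C(b)=\C$. On the other
hand, the kernel $K$ of a non-zero $glnd$ has transcendence degree one and
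contains $b$, so it equals $\C(b)$. A non-zero locally nilpotent derivation of
$R$ would be a $glnd$ annihilating a non-constant element of $R$, which is
therefore impossible.
\end{Remark}

\begin{thebibliography}{BML}

\bibitem[BML]{BML} T. Bandman, L. Makar-Limanov, \emph{On $\C$-fibrations over
projective curves}, Michigan Math. J. \textbf{56} (2008); arXiv:0710.3312.

\bibitem[Du1]{Du1} A. Dubouloz, \emph{Flexible bundles over rigid affine
surfaces}, Comment. Math. Helv. \textbf{90} (2015), 121--137.

\bibitem[Du2]{Du2} A. Dubouloz, \emph{Fibrations by affine lines on rational
affine surfaces with irreducible boundaries}, arXiv:2205.15098.

\bibitem[GM]{GM} R. V. Gurjar, M. Miyanishi, \emph{Automorphisms of affine
surfaces with $\mathbb A^1$-fibrations}, Michigan Math. J. \textbf{53} (2005),
33--55.

\bibitem[Mi]{Mi} M. Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph
Series 12, Amer. Math. Soc., Providence, 2001.

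\bibitem[Oh]{Oh} J. Ohm, \emph{The ruled residue theorem for simple
transcendental extensions of valued fields}, Proc. Amer. Math. Soc. \textbf{89}
(1983), 16--18.

\end{thebibliography}

\end{document}
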